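\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mf}{\ensuremath{\mathbf{MF}}}
\newcommand{\mtt}{\ensuremath{\mathbf{mTT}}}
\newcommand{\emtt}{\ensuremath{\mathbf{emTT}}}
\newcommand{\SR}{\ensuremath{\mathbf{SR}}}
\newcommand{\TT}{\ensuremath{\mathcal{T}}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\cind}{\mathsf{cind}}
\newcommand{\AR}{\ensuremath{(\Pi^0_1\text{-}\mathbf{CA})_{<\omega^\omega}}}
\newcommand{\HY}{\ensuremath{(\Pi^1_1\text{-}\mathbf{CA})_{<\omega^\omega}}}
\newcommand{\BI}{\ensuremath{\mathbf{BI}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pw}{\mathcal{P}}
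\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\tl}{\mathsf{tl}\,}
\newcommand{\hd}{\mathsf{hd}\,}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\title{The proof-theoretic strength of the Minimalist Foundation and of its (co)inductive and classical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maietti and Sabelli proved that the Minimalist Foundation, for short \mf, is equiconsistent with its classical version. They left two problems open: to find the exact strength of \mf, and to extend the equiconsistency to inductive and coinductive definitions. We solve both.

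We first show that the classical version of either level of \mf\ is a conservative extension of the subsystem \AR\ of second-order arithmetic. When inductive definitions are added, with or without coinductive ones, the corresponding subsystem is $\HY+\BI$. We then show that in each case the Law of Excluded Middle yields no new $\Pi^0_2$ theorems and no new provable well-orderings.

It follows that \mf\ has proof-theoretic ordinal $\varphi(\omega,0)$, and that its inductive and coinductive extensions have ordinal $\psi_0(\Omega_{\omega^\omega})$, in both constructive and classical logic.
\end{abstract}

\section{Introduction}

The subject of this paper is the proof theory of the Minimalist Foundation \mf. This foundation was proposed by Maietti and Sambin \cite{mtt} and formalized by Maietti \cite{m09} as a pair of dependent type theories, the intensional level \mtt\ and the extensional level \emtt. For the needs of Formal Topology, it was later extended with inductive definitions to $\mf_\ind$ \cite{mmr21,MS23}, and with coinductive ones as well to $\mf_\cind$ \cite{mmr22,Sab}.

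Maietti and Sabelli \cite{MS} proved that \mtt, \emtt\ and the classical theory $\emtt^c$ are equiconsistent, the last by a double-negation translation. Their common strength was known to lie between that of $\mathbf{ACA}$ \cite{CM} and that of Feferman's $\widehat{\mathbf{ID}}_1$ \cite{IMMS}. For the (co)inductive extensions, the upper bound $\mathbf{CZF}+\mathbf{REA}$ was obtained in \cite{mmr21,mmr22}. The exact strength of these theories is posed as an open problem in \cite{mmr22,MS,CM}. It is also asked in \cite{MS,CM} whether the extensions are equiconsistent with their classical versions, and in \cite{CM} whether those versions are at least predicative.

Our aim is to answer all these questions. The following table holds for both levels (Theorem~\ref{classical} and Corollary~\ref{ordinals}).
\begin{center}
\begin{tabular}{l|c|c}
 & second-order theorems & ordinal, with or without\\
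 & of the classical version & excluded middle\\ \hline
\mf & \AR & $\varphi(\omega,0)$\\
$\mf_\ind$, $\mf_\cind$ & $\HY+\BI$ & $\psi_0(\Omega_{\omega^\omega})$
\end{tabular}
\end{center}
Moreover, all the theories in one row, constructive or classical, have the same $\Pi^0_2$ theorems, and so they are equiconsistent (Theorem~\ref{conservation}). In particular coinduction adds no strength to induction, as was expected in \cite{mmr22}.

We begin by isolating the source of the strength of \mf, which is primitive recursion on subsets of $\N$. This is a form of Weyl's principle of iteration, known to go beyond arithmetical comprehension \cite{Fef88,AL}. We show that \mf\ is conservative over a calculus \SR\ which has just this principle and elementary comprehension. The proof uses partial equivalence relations, as in \cite{Beeson} and, for \mf, in \cite{MM}. The difference is that an element is here a program paired with a set of numbers, and the program never depends on the sets. This makes it unnecessary to interpret a universe of codes of propositions, and so avoids fixed points.

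Next, we stratify the closed terms of \SR\ by ordinals below $\omega^\omega$. This identifies the classical versions of \SR\ with theories of iterated comprehension, whose ordinals are known.

Finally, we remove classical logic by forcing over the stratified terms. The method of this step is not new. Classical iterated inductive definitions were reduced to intuitionistic ones by Buchholz, Pohlers and Sieg \cite{BFPS}, and our construction is a semantic form of Buchholz's $\Omega$-rule, close to those of Aehlig \cite{Aehlig} and Terui \cite{Terui}. The use of forcing to refine Friedman's translation \cite{Friedman} comes from \cite{CH,Avigad}. We give the argument in full for the calculus at hand.

\section{Brief recap of the theories involved}

\subsection{The Minimalist Foundation and its extensions}

We use the rules of \cite{m09}, with the presentation of \cite{MS}. Types are collections, sets, propositions or small propositions. Sets are generated from $\mathsf{N_0}$, $\mathsf{N_1}$ and the small propositions by $\Sigma$, $\Pi$, $+$, $\mathsf{List}$ and, in \emtt, effective quotients. Collections are generated by $\Sigma$ from sets, propositions, the classifier $\Pw(1)$ of small propositions, and the power collections $\Pw(A):\equiv A\to\Pw(1)$ of sets $A$. A proposition is small if its quantifiers range over sets and its equalities are over sets or $\Pw(1)$. In \mtt\ the universe $\mathsf{Prop_s}$ replaces $\Pw(1)$, and only equalities over sets are small. The eliminators of sets act towards all collections, while those of propositions act only towards propositions.

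A \emph{rule set} on a set $A$ consists of sets $I(x)\;[x\in A]$ and subsets $C(x,y)\in\Pw(A)\;[x\in A,y\in I(x)]$. For a predicate $P$ on $A$, put
\begin{align*}
\Der(P)(x)&:\equiv(\exists y\in I(x))(\forall z\,\varepsilon\,C(x,y))P(z),\\
\Conf(P)(x)&:\equiv(\forall y\in I(x))(\exists z\,\varepsilon\,C(x,y))P(z),
\end{align*}
and write $P\le Q$ for $(\forall x\in A)(P(x)\Rightarrow Q(x))$. The theory $\emtt_\ind$ adds a small predicate $\mathsf{Ind}_{I,C}$ such that
\[
\Der(\mathsf{Ind}_{I,C})\le\mathsf{Ind}_{I,C},\qquad \Der(P)\le P\ \text{ implies }\ \mathsf{Ind}_{I,C}\le P.
\]
The theory $\emtt_\cind$ further adds a small predicate $\mathsf{CoInd}_{I,C}$ such that
\[
\mathsf{CoInd}_{I,C}\le\Conf(\mathsf{CoInd}_{I,C}),\qquad P\le\Conf(P)\ \text{ implies }\ P\le\mathsf{CoInd}_{I,C}.
\]
Here $P$ need not be small. The theories $\mtt_\ind$ and $\mtt_\cind$ have the same rules with explicit proof terms. At both levels these constructors are mutually encodable with the basic covers of \cite{mmr21} and the positivity relations of \cite{mmr22}, respectively \cite[Theorem~1]{Sab}. Hence the choice of presentation is immaterial.

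The letter \TT\ stands for \mtt\ or \emtt. The subscript $\bullet$ is empty, $\ind$ or $\cind$. The superscript $c$ adds a proof of $\varphi\vee\neg\varphi$ for every proposition $\varphi$.

Let $\mathsf{propext}$ denote the rules making equivalent (small) propositions equal. By \cite[Proposition~1]{MS}, \mtt\ is interpreted in $\emtt+\mathsf{propext}$ by renaming $\mathsf{Id}$ to $\mathsf{Eq}$ and $\mathsf{Prop_s}$ to $\Pw(1)$, and sending the proof-term constructors to $\mathsf{true}$. The same renaming works for all the extensions above, since their new terms are proof terms and any two proofs of a proposition are equal in \emtt.

\subsection{Second-order arithmetic and notation}

The language $\mathcal L_2$ has number variables, set variables, symbols for the primitive recursive functions, and atomic formulas $s=t$ and $t\in X$. Equality of sets is defined extensionally. We fix a bijective pairing with $i\le\langle i,n\rangle$, and put $(X)_i=\{n:\langle i,n\rangle\in X\}$. Formulas of $\mathcal L_2$ are read in \mf\ by letting numbers range over $\N:\equiv\mathsf{List}(\mathsf{N_1})$ and sets over $\Pw(\N)$, or over $\N\to\mathsf{Prop_s}$ in \mtt. The renaming above respects this reading.

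Ordinals below $\omega^\omega$ are identified with numbers in the usual primitive recursive way, and $Y\rs\alpha=\{\langle\beta,n\rangle\in Y:\beta<\alpha\}$. We write $\TI(\prec,\psi)$ for
\[
\forall a\,(\forall b\prec a\;\psi(b)\to\psi(a))\to\forall a\,\psi(a).
\]
For each fixed $k$, transfinite induction along $\omega^k$ follows intuitionistically from the full induction scheme.

The classical theory $\mathbf{ACA}$ has arithmetical comprehension and full induction. The theory \AR\ adds, for each $k$ and each arithmetical $\theta$ with parameters, the axiom
\begin{equation}\label{hier}
\exists Y\,\forall\alpha<\omega^k\,\forall n\,\big(\langle\alpha,n\rangle\in Y\leftrightarrow\theta(n,\alpha,Y\rs\alpha)\big).
\end{equation}
As $\omega\cdot\omega^k=\omega^{k+1}$, this is equivalent to iterating the Turing jump along each $\omega^k$. The theory \HY\ allows $\theta$ to be $\Pi^1_1$. Bar induction \BI\ is the scheme $\forall X\,\TI(\prec,X)\to\TI(\prec,\psi)$, where $\prec$ is a relation given by a set and $\psi$ is any formula.

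By an \emph{ordering} we mean a primitive recursive relation which, provably in Heyting arithmetic, linearly orders $\N$. The ordinal $|\mathcal S|$ of a theory $\mathcal S$ is the supremum of the order types of the orderings for which $\mathcal S\vdash\forall X\,\TI(\prec,X)$. We shall use the known values
\begin{equation}\label{known}
|\AR|=\varphi(\omega,0),\qquad |\HY|=\psi_0(\Omega_{\omega^\omega}).
\end{equation}
For the first see \cite{Fef64,Schutte,JS}. For the second see \cite{BFPS}, where it is expressed by the $\theta$-functions. They are also the ordinals of $\Delta^1_1\text{-}\mathbf{CR}$ and $\Delta^1_2\text{-}\mathbf{CR}$.

\section{The second-order part of \mf}

\subsection{A calculus of subset recursion}

We extend $\mathcal L_2$ by \emph{operator symbols}, each taking some number arguments and some set arguments. A \emph{set term} is a set variable or an expression $F(\vec t,\vec S)$, where $\vec t$ are number terms and $\vec S$ are set terms. A formula is \emph{elementary} if it has no set quantifiers.

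\begin{definition}
The operator symbols of \SR\ and their axioms are generated as follows.
\begin{itemize}
\item[(C)] For each elementary $\theta(n,\vec m,\vec X)$ in earlier symbols, with all free variables shown, there is a symbol $F$ with the axiom $n\in F(\vec m,\vec X)\leftrightarrow\theta(n,\vec m,\vec X)$.
\item[(R)] For earlier symbols $G,H$ of suitable arities, there is a symbol $F$ with the axioms
\[
F(0,\vec m,\vec X)=G(\vec m,\vec X),\qquad F(i+1,\vec m,\vec X)=H(i,\vec m,F(i,\vec m,\vec X),\vec X).
\]
\end{itemize}
The theory \SR\ has these axioms, intuitionistic two-sorted logic, and the axioms of Heyting arithmetic with induction for all formulas.

We read two sets $U,V$ as a rule set: $r$ is a \emph{rule for} $a$ if $\langle a,r\rangle\in U$, and $b$ is one of its \emph{premises} if $\langle a,r,b\rangle\in V$. Thus $\Der(\psi)(a)$ says that all premises of some rule for $a$ satisfy $\psi$, and $\Conf(\psi)(a)$ says that every rule for $a$ has a premise satisfying $\psi$. We call $\psi$ \emph{closed} if $\Der(\psi)\le\psi$.

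The theory $\SR_\ind$ has a further initial symbol $\I$, with axioms saying that $\I(U,V)$ is closed and is included in every closed formula. The theory $\SR_\cind$ also has $\J$, with axioms saying that $\J(U,V)\le\Conf(\J(U,V))$ and that $\J(U,V)$ includes every formula $\psi$ with $\psi\le\Conf(\psi)$. Both symbols may be used in (C) and (R). The superscript $c$ adds classical logic.
\end{definition}

By induction on its generation, each operator provably respects equality of sets. By monotonicity, $\I(U,V)$ and $\J(U,V)$ are fixed points of $\Der$ and $\Conf$. We write $\{n:\theta\}$ for the terms given by (C).

\begin{lemma}[Iteration]\label{iteration}
For each $k$ and each set term $S(\alpha,Z)$, possibly with parameters, there is a set term $Y$ such that $\SR_\bullet$ proves $(Y)_\alpha=S(\alpha,Y\rs\alpha)$ for all $\alpha<\omega^k$.
\end{lemma}
\begin{proof}
By induction on $k$ we define $E_k(\beta,Z)$ with the following provable property. If $Z=Z\rs\beta$, then $Y=E_k(\beta,Z)$ satisfies $Y\rs\beta=Z$, $Y\rs(\beta+\omega^k)=Y$, and $(Y)_\alpha=S(\alpha,Y\rs\alpha)$ for $\beta\le\alpha<\beta+\omega^k$.

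Put $E_0(\beta,Z)=Z\cup(\{\beta\}\times S(\beta,Z))$. Given $E_k$, use (R) to define $Z_0=Z$ and $Z_{i+1}=E_k(\beta+\omega^k\cdot i,Z_i)$, and put $E_{k+1}(\beta,Z)=\bigcup_iZ_i$. By induction on $i$, each $Z_i$ is the restriction to $\beta+\omega^k\cdot i$ of all later ones, hence of the union. This gives the property for $k+1$. Finally, take $Y=E_k(0,\emptyset)$.
\end{proof}

\begin{proposition}\label{embed}
The reading of $\mathcal L_2$ in \mf\ extends to interpretations of $\SR_\bullet$ in $\TT_\bullet$ and of $\SR^c_\bullet$ in $\TT^c_\bullet$.
\end{proposition}
\begin{proof}
Elementary formulas become small propositions, so (C) is interpreted by $\lambda$-abstraction. The scheme (R) is interpreted by list elimination towards the collection of subsets of $\N$, and induction by list elimination towards propositions. For $\I$ and $\J$, use $\mathsf{Ind}$ and $\mathsf{CoInd}$ with the rule set on $\N$ given by
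\[
I(a):\equiv(\Sigma r\in\N)\,\langle a,r\rangle\,\varepsilon\,U,\qquad C(a,z):\equiv\{b\in\N\mid\langle a,\pi_1(z),b\rangle\,\varepsilon\,V\}.
\]
Since \SR\ has no primitive equality of sets, no extensionality is needed, and the interpretation works at both levels.
\end{proof}

\subsection{Interpreting \texorpdfstring{$\emtt+\mathsf{propext}$ into \SR}{emTT+propext into SR}}

We identify numbers with closed untyped $\lambda$-terms, taken up to renaming of bound variables. Application $a\cdot b$ and substitution are then primitive recursive, and $\beta$-convertibility $\approx$ is $\Sigma^0_1$. Put
\[
\ttt=\lambda xy.x,\quad \fff=\lambda xy.y,\quad \pr(a,b)=\lambda z.zab,\quad c^0=c\cdot\ttt,\quad c^1=c\cdot\fff.
\]
The Church--Rosser theorem, which is provable in Heyting arithmetic, gives $\ttt\not\approx\fff$. Put $\tl c=(c^1)^0$ and $\hd c=(c^1)^1$. Let $\Len(c,k)$ say that $(\mathsf{tl}^jc)^0\approx\fff$ for all $j<k$ and $(\mathsf{tl}^kc)^0\approx\ttt$. It holds for at most one $k$.

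A \emph{value} is a pair $\bc=(c,X)$ of a number and a set. A number $c$ is also regarded as the value $(c,\emptyset)$. For $\bc=(c,X)$ and $\bd=(d,Y)$, write $\bc\simeq\bd$ if $c\approx d$ and $X=Y$, and put
\[
\pr(\bc,\bd)=(\pr(c,d),\,\{0\}{\times}X\cup\{1\}{\times}Y),\quad \bc^i=(c^i,(X)_i),\quad \bc\cdot a=(c\cdot a,(X)_a).
\]

Call a pre-type \emph{small} if, disregarding the terms in it, it is built by the formation rules for sets and small propositions. Smallness is unaffected by substitution, and every derivable set is small. We may therefore restrict the pre-syntax so that small pre-types stand wherever the rules require sets or small propositions.

To each variable $x$ of \emtt\ we assign a pair $\mathbf x$ of variables of \SR. By simultaneous recursion we assign
\begin{itemize}
\item to a pre-term $t$, a value $\sem t=(|t|,\|t\|)$, where $|t|$ is a $\lambda$-term in the number variables only, and $\|t\|$ is a set term;
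\item to a pre-proposition $\varphi$, a formula $\sem\varphi$;
\item to a pre-type $A$, a formula $\bc\sim_A\bd$.
\end{itemize}
These formulas will be elementary for small pre-types. Round brackets indicate substitution of values for the relevant variables.

\begin{definition}[Interpretation]
\emph{Terms.} Put $\sem x=\mathbf x$ and $\sem{\mathsf{true}}=\sem\star=\sem{\El_{\mathsf{N_0}}(c)}=\ttt$, and
\begin{align*}
\sem{\El_{\mathsf{N_1}}(c,m)}&=\sem m, & \sem{[\varphi]}&=(\ttt,\{n:\sem\varphi\}),\\
\sem{\langle a,b\rangle}&=\pr(\sem a,\sem b), & \sem{\El_\Sigma(c,m)}&=\sem m(\sem c^0,\sem c^1),\\
\sem{\mathsf{Ap}(f,a)}&=\sem f\cdot|a|, & \sem{\lambda x.b}&=(\lambda x.|b|,\{\langle a,n\rangle:n\in\|b\|(a)\}),\\
\sem{\mathsf{inl}(a)}&=\pr(\ttt,|a|), & \sem{\mathsf{inr}(b)}&=\pr(\fff,|b|),\\
\sem\epsilon&=\pr(\ttt,\ttt), & \sem{\mathsf{cons}(l,a)}&=\pr(\fff,\pr(|l|,|a|)),\\
\sem{[a]}&=|a|, & \sem{\El_{\mathsf Q}(c,m)}&=\sem m(|c|).
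\end{align*}
For $\El_+(c,l,r)$, write $d=|c|$. The number component is $d^0\cdot|l|(d^1)\cdot|r|(d^1)$, and the set component is
\[
\{n:(d^0\approx\ttt\wedge n\in\|l\|(d^1))\vee(d^0\approx\fff\wedge n\in\|r\|(d^1))\}.
\]
For $\El_{\mathsf{List}}(c,a,m)$, use a fixed-point combinator to form a $\lambda$-term $\rho$ with
\[
\rho\cdot d\approx d^0\cdot|a|\cdot|m|(\tl d,\hd d,\rho\cdot\tl d).
\]
By (R) define
\begin{align*}
Z_0&=\{\langle d,n\rangle:n\in\|a\|\},\\
Z_{k+1}&=\{\langle d,n\rangle:n\in\|m\|(\tl d,\hd d,(\rho\cdot\tl d,(Z_k)_{\tl d}))\}.
\end{align*}
The interpretation is $E(|c|)$, where $E(d)=(\rho\cdot d,\{n:\exists k\,(\Len(d,k)\wedge\langle d,n\rangle\in Z_k)\})$.

\emph{Types.} For $\bc=(c,X)$ and $\bd=(d,Y)$, the formula $\bc\sim\bd$ is given by the following table. The clause for $\Pi$ covers $\Pw(A)$ too.
\[
\begin{array}{ll}
\mathsf{N_0},\ \mathsf{N_1},\ \varphi & \bot,\ \top,\ \sem\varphi\ \text{ respectively}\\[2pt]
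\Pw(1) & 0\in X\leftrightarrow0\in Y\\[2pt]
(\Sigma x\in A)B & \bc^0\sim_A\bd^0\wedge\bc^1\sim_{B(\bc^0)}\bd^1\\[2pt]
(\Pi x\in A)B & \forall a,a'\,(a\sim_Aa'\to\bc\cdot a\sim_{B(a)}\bd\cdot a')\\[2pt]
A+B & (c^0\approx d^0\approx\ttt\wedge c^1\sim_Ad^1)\vee(c^0\approx d^0\approx\fff\wedge c^1\sim_Bd^1)\\[2pt]
\mathsf{List}(A) & \exists k\,(\Len(c,k)\wedge\Len(d,k)\wedge\forall j<k\;\hd\mathsf{tl}^jc\sim_A\hd\mathsf{tl}^jd)\\[2pt]
A/R & c\sim_Ac\wedge d\sim_Ad\wedge\sem R(c,d)
\end{array}
\]

\emph{Propositions.} The interpretation commutes with the connectives, and $\sem{\mathsf{Eq}(A,a,b)}$ is $\sem a\sim_A\sem b$. A quantifier over $A$ ranges over the numbers $a$ with $a\sim_Aa$ if $A$ is small, and over the values $\bc$ with $\bc\sim_A\bc$ otherwise. For a rule set $(I,C)$ on $A$, put
\begin{align*}
U&=\{\langle a,r\rangle:a\sim_Aa\wedge r\sim_{I(a)}r\},\\
V&=\{\langle a,r,b\rangle:\langle a,r\rangle\in U\wedge b\sim_Ab\wedge\sem{z\,\varepsilon\,C(x,y)}(a,r,b)\}.
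\end{align*}
Then $\sem{\mathsf{Ind}_{I,C}(t)}$ is $|t|\in\I(U,V)$, and $\sem{\mathsf{CoInd}_{I,C}(t)}$ is $|t|\in\J(U,V)$.
\end{definition}

Two facts follow from the definition. First, by induction on the pre-syntax, the interpretation provably commutes with substitution: $\sem{t[s/x]}=\sem t(\sem s)$, and likewise for types up to equivalence. For $\El_{\mathsf{List}}$ this uses an induction on the index $k$ of $Z_k$. Second,
\begin{equation}\label{listeq}
\begin{aligned}
\Len(d,0)&\to E(d)\simeq\sem a,\\
\Len(d,k+1)&\to E(d)\simeq\sem m(\tl d,\hd d,E(\tl d)).
\end{aligned}
\end{equation}

For a context $\Gamma=x_1\in A_1,\dots,x_n\in A_n$ and tuples of values $\gamma,\gamma'$, write $\gamma\sim_\Gamma\gamma'$ if $\gamma_i\sim_{A_i(\gamma)}\gamma'_i$ for all $i$. A judgement in context $\Gamma$ is \emph{valid} if the judgements it presupposes are valid and the following holds for all $\gamma\sim_\Gamma\gamma'$.
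\begin{itemize}
\item $A\;type$: the relation $\sim_{A(\gamma)}$ is symmetric, transitive, invariant under $\simeq$, and the same as $\sim_{A(\gamma')}$. If $A$ is small, it does not depend on the set components of its two arguments.
\item $A=B\;type$: the relations $\sim_{A(\gamma)}$ and $\sim_{B(\gamma')}$ are the same.
\item $a\in A$: $\sem a(\gamma)\sim_{A(\gamma)}\sem a(\gamma')$.
\item $a=b\in A$: $\sem a(\gamma)\sim_{A(\gamma)}\sem b(\gamma')$.
\end{itemize}
For each judgement, validity is expressed by a single sentence.

\begin{theorem}[Validity]\label{validity}
If $\emtt_\bullet+\mathsf{propext}$ derives a judgement, then $\SR_\bullet$ proves that it is valid. The same holds for $\emtt^c_\bullet+\mathsf{propext}$ and $\SR^c_\bullet$.
\end{theorem}
\begin{proof}
By induction on derivations. The structural and congruence rules follow from the definition of validity and from commutation with substitution. The formation rules other than those of $\mathsf{Ind}$ and $\mathsf{CoInd}$, and the introduction rules for sets and collections, are read off the table. Note that for a valid small $A$, if $\bc\sim_A\bc$ then $\bc\sim_Ac$. Hence, in any valid judgement, a value of a small type may be replaced by its number component.

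\emph{Logic.} The judgement $\mathsf{true}\in\varphi$ asserts $\sem\varphi$ on the context. So each logical rule, including excluded middle, becomes the corresponding rule of $\SR_\bullet$ or $\SR_\bullet^c$. Proof irrelevance and $\mathsf{propext}$ hold because $\sim_\varphi$ is just $\sem\varphi$. Equality reflection holds by the clause for $\mathsf{Eq}$.

\emph{The classifier.} We have $\sem{[\varphi]}\sim\sem{[\psi]}$ iff $\sem\varphi\leftrightarrow\sem\psi$. Also, $\sem{\mathsf{Eq}(\Pw(1),t,[\top])}$ is equivalent to $0\in\|t\|$. These give its equality, effectiveness and $\eta$-rules.

\emph{Products.} We have $\sem{\lambda x.b}\cdot a\simeq\sem b(a)$. Together with the replacement of values by numbers noted above, this gives the $\beta$-rule. The elimination and $\eta$-rules restate the definition of $\sim$ on $\Pi$.

\emph{Sums.} If $\bc\sim\bd$ in $(\Sigma x\in A)B$, their projections extend $\gamma\sim\gamma'$ to related tuples. The values of $m$ are therefore related in the motive at $\pr(\bc^0,\bc^1)$. Since $\pr(\bc^0,\bc^1)\sim\bc$, this is the same relation as the motive at $\bc$. The computation rule follows from $\pr(\bc,\bd)^0\simeq\bc$ and $\pr(\bc,\bd)^1\simeq\bd$. For $A+B$, argue in the same way in each of the two cases, which exclude each other as $\ttt\not\approx\fff$. All values are related in $\mathsf{N_1}$, and a context with a valid term of $\mathsf{N_0}$ has no related tuples, so the rules of these two sets are immediate.

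\emph{Lists.} Let $L$ be the motive, and let $E,E'$ be defined at $\gamma,\gamma'$. We prove by induction on $k$ that $E(d)\sim_{L(\gamma,d)}E'(d')$ for all related lists $d,d'$ of length $k$. For $k=0$, use \eqref{listeq} and $d\sim\sem\epsilon$. In the step, the tails and the heads are related, and so are $E(\tl d)$ and $E'(\tl d')$. Apply the validity of $m$, then \eqref{listeq} and $d\sim\pr(\fff,\pr(\tl d,\hd d))$. The computation rules follow from \eqref{listeq} and what was just proved.

\emph{Quotients.} If $c\sim_{A/R}d$, the compatibility premise relates $\sem m(\gamma,c)$ to $\sem m(\gamma,d)$, and the validity of $m$ relates the latter to $\sem m(\gamma',d)$. The equality, computation and effectiveness rules are immediate from the clause for $A/R$.

\emph{(Co)inductive predicates.} The tuples $\gamma$ and $\gamma'$ give equal sets $U$ and equal sets $V$. If $a\sim_Aa'$, then $a$ and $a'$ have the same rules with the same premises. Since $\I(U,V)$ and $\J(U,V)$ are fixed points, they respect $\sim_A$, which validates formation. For $a\sim_Aa$, the formulas $\sem{\Der(P)}(a)$ and $\sem{\Conf(P)}(a)$ are equivalent to $\Der(\sem P)(a)$ and $\Conf(\sem P)(a)$ for the rule set $(U,V)$. The remaining rules thus follow from the axioms of $\I$ and $\J$, applying induction to $\sem P(a)$ and coinduction to $a\sim_Aa\wedge\sem P(a)$.
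\end{proof}

\begin{corollary}[Conservativity]\label{second}
For every sentence $\varphi$ of $\mathcal L_2$,
\[
\TT_\bullet\vdash\varphi\iff\SR_\bullet\vdash\varphi,\qquad\qquad \TT^c_\bullet\vdash\varphi\iff\SR^c_\bullet\vdash\varphi.
\]
\end{corollary}
\begin{proof}
Proposition~\ref{embed} gives the implications from right to left. For the others, by the renaming interpretation and Theorem~\ref{validity}, it suffices to show $\SR\vdash\sem\varphi\leftrightarrow\varphi$.

Say that $c$ \emph{represents} $k$ if $\Len(c,k)$. Every $k$ is represented, and $c\sim_\N d$ iff $c$ and $d$ represent the same number. The term for a primitive recursive function sends representatives of the arguments to a representative of the value, by induction on its definition and \eqref{listeq}.

Say that $(f,Z)$ represents $X$ if $0\in(Z)_c\leftrightarrow k\in X$ whenever $c$ represents $k$. By (C), every set is represented, and a value is related to itself in $\Pw(\N)$ iff it represents some set. By induction on the formula $\varphi$, it follows that $\sem\varphi$ holds of representatives iff $\varphi$ holds of the objects they represent.
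\end{proof}

\section{The strength of the classical versions}

Classically, the complement of $\I(U,V)$ satisfies the axioms of $\J(U,V)$. Thus $\SR^c_\cind$ is a definitional extension of $\SR^c_\ind$, and from now on we omit $\J$ from classical derivations.

\subsection{Codes and their levels}\label{codes}

A \emph{signature} is a finite list $F_1,\dots,F_K$ of operator symbols, containing the operator $(X)_i$, in which each symbol is defined from earlier ones. The symbols of any derivation belong to some signature.

\begin{definition}
The \emph{codes} of a signature are the set terms built from its symbols, numerals, and one new set constant $w$. Their \emph{levels} are defined as follows. Put $\lev(w)=0$. If $v=F_j(\vec m,\vec v)$, let $\mu$ be the greatest level of the codes $\vec v$, or $0$ if there are none, and put
\[
\lev(v)=\begin{cases}
\mu+\omega^{2j-1}\cdot(i+1)&\text{if $F_j$ is given by (R), with recursion argument $i$},\\
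\mu+\omega^{2j}&\text{otherwise.}
\end{cases}
\]
\end{definition}

Levels are primitive recursive and lie below $\nu:=\omega^{2K+1}$. Only $w$ has level $0$, and the level of $\I(u,u')$ exceeds those of $u$ and $u'$. Once numbers and codes are assigned to its variables, a set term evaluates to a code by computing its number subterms. If the outermost symbol of $v$ is given by (C) or (R), the relevant instance of its axiom has the form $n\in v\leftrightarrow\theta_v(n)$, with $\theta_v$ elementary.

\begin{lemma}\label{levels}
For all values of the number variables, the set terms of $\theta_v$ evaluate to codes of level less than $\lev(v)$.
\end{lemma}
\begin{proof}
An application of $F_l$ adds at most $\omega^{2l}$ to the greatest level of its arguments. In case (C), the terms of $\theta_v$ come from $\vec v$ by finitely many applications of symbols $F_l$ with $l<j$, so their levels are below $\mu+\omega^{2j}$. In case (R), the code $G(\vec m,\vec v)$ has level at most $\mu+\omega^{2j-2}<\mu+\omega^{2j-1}$. The code $H(i,\vec m,F_j(i,\vec m,\vec v),\vec v)$ has level at most
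\[
\mu+\omega^{2j-1}\cdot(i+1)+\omega^{2j-2}<\mu+\omega^{2j-1}\cdot(i+2).\qedhere
\]
\end{proof}

A \emph{term model over $X$} is a family of sets $T_v$, indexed by the codes, such that
\begin{itemize}
\item $T_w=X$;
\item $n\in T_v$ iff $\theta_v(n)$ holds when each code $u$ is read as $T_u$, in cases (C) and (R);
\item $T_{\I(u,u')}$ is the intersection of all sets closed under the rule set $(T_u,T_{u'})$.
\end{itemize}
By Lemma~\ref{levels}, this is a recursion \eqref{hier} along $\nu$, with finitely many cases. Hence, for each signature, \HY\ proves that a term model exists over every set. If $\I$ is not in the signature, \AR\ suffices.

\subsection{Comparison with iterated comprehension}

The connection between bar induction, $\Pi^1_1$ sets and inductive definitions used in the next proof goes back to \cite{Fef70}.

\begin{theorem}\label{classical}
\begin{enumerate}
\item $\TT^c$ and \AR\ prove the same sentences of $\mathcal L_2$.
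\item $\TT^c_\ind$, $\TT^c_\cind$ and $\HY+\BI$ prove the same sentences of $\mathcal L_2$.
\item The $\Pi^1_1$ sentences among the latter are provable in \HY.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{second}, we may replace the type theories with $\SR^c$ and $\SR^c_\ind$.

\emph{The lower bounds.} Lemma~\ref{iteration} gives \eqref{hier} in $\SR^c$ for arithmetical $\theta$. If $\theta$ is $\Pi^1_1$, by Kleene's normal form \cite[Lemma~V.1.4]{Simpson} it says that a certain tree, arithmetical in the parameters, has no infinite path. Give each finite sequence one rule, whose premises are its immediate successors in the tree. If there is a path, its complement is closed, so the root is not in the corresponding set $\I(U,V)$. If the root is not in $\I(U,V)$, repeatedly taking the least successor outside $\I(U,V)$ gives a path. So $\theta$ is equivalent to an elementary formula of $\SR^c_\ind$, and Lemma~\ref{iteration} applies again.

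For \BI, give each $a$ one rule with premises $b\prec a$. Then $\forall X\,\TI(\prec,X)$ implies $\I(U,V)=\N$, and the induction axiom of $\I$ gives $\TI(\prec,\psi)$.

\emph{The upper bounds.} We define the operators in the corresponding subsystem. By recursion on $F$, define a formula $\Gr_F(\vec m,\vec X,Y)$ of $\mathcal L_2$ for its graph. In case (C), it is $\forall n\,(n\in Y\leftrightarrow\theta)$, with the earlier symbols eliminated from $\theta$ by means of their graphs. In case (R), it is
\[
\exists Z\,\big(\Gr_G(\vec m,\vec X,(Z)_0)\wedge\forall j<i\;\Gr_H(j,\vec m,(Z)_j,\vec X,(Z)_{j+1})\wedge Y=(Z)_i\big).
\]
For $\I$, it says that $Y$ is the intersection of all closed sets. By induction on $F$, the subsystem proves:
\begin{enumerate}
\item[(a)] $\Gr_F$ is extensional and determines $Y$ uniquely;
\item[(b)] $\Gr_F(\vec m,T_{\vec v},T_{F(\vec m,\vec v)})$ holds in every term model for a given signature containing $F$;
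\item[(c)] $\Gr_F$ is total.
\end{enumerate}
Point (a) is immediate, using induction on $j$ in case (R). Point (b) holds for $\I$ by definition. In case (C), it follows from (a) and (b) for the earlier symbols. In case (R), take $(Z)_j=T_{F(j,\vec m,\vec v)}$. For (c), take a term model over a set whose columns are $\vec X$, and apply (b) to the codes $(w)_0,(w)_1,\dots$.

The defined operators satisfy (C) and (R), and $\I(U,V)$ is closed. It remains to derive from \BI\ the induction axiom of $\I$. Let $\psi$ be a closed formula, and let $a$ belong to all closed sets. Consider the tree of sequences $(a_0,\dots,a_l)$ with $a_0=a$ and the following property for each $j=\langle i,r\rangle<l$: if $r$ is a rule for $a_i$, then $a_{j+1}$ is one of its premises, and otherwise $a_{j+1}=a$.

The range of an infinite path would have a closed complement omitting $a$. So there is no path, and \BI\ gives induction on this tree for all formulas. Suppose $\neg\psi(a)$. As $\psi$ is closed, every node with no entry satisfying $\psi$ has an immediate successor of the same kind. By induction on the tree there is no such node, although the root is one. This contradiction proves $\psi(a)$, and completes points 1 and 2.

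\emph{Point 3.} Take a derivation in $\SR^c_\ind$ of $\forall X\,\varphi(X)$, with $\varphi$ arithmetical, and a signature for it. In \HY, given $X$, form the term model over $X$ and let set variables range over codes. Every formula becomes arithmetical in the model, and so defines a set. The induction axiom of $\I$ therefore holds in the model without \BI, and so do the other axioms. Instantiating the conclusion at $w$ gives $\varphi(X)$.
\end{proof}

\section{Equiconsistency with the classical versions}

Fix a primitive recursive rule set $(U_0,V_0)$ on $\N$ and a number term $t(x)$. Call a set $B$ of finite sets of numbers \emph{saturated} if it is closed under finite supersets and has the following property:
\begin{quote}
if $a\in s$ and there is a rule for $a$ such that $s\cup\{b\}\in B$ for all its premises $b$, then $s\in B$.
\end{quote}
One may think of $s$ as a sequent asserting that one of its elements is derivable. All our conservation results will follow from the next statement, in which ``closed'' refers to $(U_0,V_0)$.

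\begin{theorem}[Reduction]\label{reduction}
If $\SR^c$ proves
\begin{equation}\label{hyp}
\forall x\,\forall X\,(X\text{ is closed}\to t(x)\in X),
\end{equation}
then \SR\ proves $\forall x\,\forall B\,(B\text{ is saturated}\to\{t(x)\}\in B)$. The same holds with $\SR^c_\cind$ and $\SR_\ind$ in place of $\SR^c$ and \SR.
\end{theorem}

Fix a classical derivation of \eqref{hyp}. We write its formulas with $\wedge,\to,\forall$ only, taking $\bot$ to be $0=1$. We may assume that every defining formula in (C) has one of the forms
\begin{equation}\label{simple}
s_1=s_2,\qquad\sigma\wedge\sigma',\qquad\sigma\to\sigma',\qquad\forall y\,\sigma,
\end{equation}
where $\sigma,\sigma'$ are membership formulas. Indeed, for each subformula $\eta$ of a defining formula we can introduce, from the inside out, an auxiliary symbol $F_\eta$ with a definition of this form such that $0\in F_\eta(\dots)\leftrightarrow\eta$. The original axioms then follow from axioms of the required form. Fix a signature for the resulting derivation.

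Until the end of Section~\ref{omega} we reason in the \emph{intuitionistic} theory, and $B$ is a saturated set.

\subsection{Forcing}

An \emph{atom} is an expression $n\in v$, with $n$ a number and $v$ a code. Its level is $\lev(v)$. A \emph{condition} is a finite set of atoms, thought of as the assumption that they are all false. For a condition $p$, let $p_w$ be the set of $n$ such that the atom $n\in w$ belongs to $p$.

Let $R$ be a set of conditions closed under supersets. For a set $Q$ of conditions put
\[
Q^\perp=\{p:\forall q\in Q\;\,p\cup q\in R\}.
\]
Sets of this form are called \emph{regular}. A regular set $P$ contains $R$, is closed under supersets, and satisfies $P^{\perp\perp}=P$. Suppose given a relation $p\Vdash a$ such that $\{p:p\Vdash a\}$ is regular for each atom $a$. Extend it to formulas with numbers and codes as parameters by
\begin{align*}
p\Vdash s_1=s_2&\iff s_1=s_2\ \vee\ p\in R,\\
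p\Vdash\varphi\wedge\psi&\iff p\Vdash\varphi\ \wedge\ p\Vdash\psi,\\
p\Vdash\varphi\to\psi&\iff\forall q\supseteq p\,(q\Vdash\varphi\to q\Vdash\psi),\\
p\Vdash\forall y\,\varphi&\iff p\Vdash\varphi(n)\text{ for all numbers }n,\\
p\Vdash\forall X\,\varphi&\iff p\Vdash\varphi(v)\text{ for all codes }v.
\end{align*}
For each fixed $\varphi$, the statement $p\Vdash\varphi$ is an elementary formula.

\begin{lemma}\label{sound}
The conditions forcing a formula form a regular set. Forcing is sound for classical logic, the equality and arithmetical axioms, and the induction scheme.
\end{lemma}
\begin{proof}
Equations are decidable, so they are forced either by all conditions or by exactly those in $R=\{\emptyset\}^\perp$. Regular sets are closed under intersections. If $\varphi$ and $\psi$ are forced on $P$ and $Q^\perp$, then $\varphi\to\psi$ is forced on $\{p\cup q:p\in P,\,q\in Q\}^\perp$. This proves regularity.

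The clauses are those of a Kripke model, so minimal logic is sound. The formula $\neg\varphi$ is forced on $P^\perp$, hence $\neg\neg\varphi$ is forced on $P^{\perp\perp}=P$. This gives classical logic. The equality and arithmetical axioms are forced because equations are decidable and conditions in $R$ force everything. Induction for $\varphi$ follows from induction for $p\Vdash\varphi(n)$.
\end{proof}

To prove Theorem~\ref{reduction}, it is now enough to choose $R$ and the forcing of atoms so that
\begin{enumerate}
\item[(F1)] the axioms of the symbols in the signature are forced;
\item[(F2)] ``$w$ is closed'' is forced;
\item[(F3)] $\emptyset\Vdash n\in w$ implies $\{n\}\in B$.
\end{enumerate}
Indeed, $\emptyset$ then forces \eqref{hyp}, which we instantiate at $w$.

\subsection{The case of \mf}

Put $R=\{p:p_w\in B\}$, and let $p\Vdash n\in w$ iff $p\cup\{n\in w\}\in R$. For the other codes, define
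\[
p\Vdash n\in v\iff p\Vdash\theta_v(n).
\]
By Lemma~\ref{levels} this is an elementary recursion along $\nu$, so by Lemma~\ref{iteration} it defines a set in \SR. Regularity follows by transfinite induction on levels, using the closure properties in the proof of Lemma~\ref{sound}.

Properties (F1) and (F3) hold by definition. For (F2), suppose that $p$ forces $b\in w$ for every premise $b$ of some rule for $a$. Then $p_w\cup\{a,b\}\in B$ for all these $b$. By saturation $p_w\cup\{a\}\in B$, that is, $p\Vdash a\in w$. This proves the first half of Theorem~\ref{reduction}.

\subsection{The case of inductive definitions}\label{omega}

We first describe all atoms by rules. A premise of a rule for an atom $a$ will now be an implication $c\to b$. Here $b$ is an atom with $\lev(b)\le\lev(a)$, and $c$ is either $\top$ or an atom with $\lev(c)<\lev(a)$. We write just $b$ for $\top\to b$.
\begin{itemize}
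\item For each rule for $n$ in $(U_0,V_0)$, the atom $n\in w$ has a rule with premises $m\in w$, where $m$ ranges over the premises of the given rule.
\item In cases (C) and (R), the rules for $n\in v$ are read off $\theta_v(n)$, using \eqref{simple}. A true equation gives one rule without premises, and a false one gives no rule. Otherwise there is one rule, whose premises are the two conjuncts, the implication itself, all the instances of the universal formula, or, in case (R), the atom $\theta_v(n)$.
\item For $v=\I(u,u')$, the atom $n\in v$ has one rule for each $r$. Its premises are $\langle n,r\rangle\in u$ and all the implications $\langle n,r,m\rangle\in u'\to m\in v$.
\end{itemize}
The requirements on levels hold by Lemma~\ref{levels}. We say that a condition has level at most $\alpha$ if all its atoms do.

\begin{definition}
We define sets $R_\alpha$ by recursion on $\alpha\le\nu$. For an atom $c$, write
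\[
c^*=\{d:d\cup\{c\}\in R_{\lev(c)}\},
\]
and put $\top^*=\{\emptyset\}$. Then $R_\alpha$ is the least set of conditions of level at most $\alpha$ that contains such a condition $p$ in each of the following cases.
\begin{enumerate}
\item[(i)] There are $a\in p$ and a rule for $a$ such that $p\cup d\cup\{b\}\in R_\alpha$ for all its premises $c\to b$ and all $d\in c^*$.
\item[(ii)] There is an atom $c$ with $\lev(c)<\alpha$ such that $p\cup\{c\}\in R_\alpha$, and $p\cup d\in R_\alpha$ for all $d\in c^*$.
\end{enumerate}
Put $R=R_\nu$, and let $p\Vdash a$ iff $p\cup\{a\}\in R$.
\end{definition}

The sets $c^*$ used at stage $\alpha$ refer only to earlier stages. So $R_\alpha$ is obtained by applying $\I$ to a rule set which is elementary in $(R_\beta)_{\beta<\alpha}$. By Lemma~\ref{iteration}, the whole sequence exists in $\SR_\ind$. Clause (ii) is Buchholz's way of keeping a cut on $c$ in a derivation \cite{BFPS}, and point 2 below is his collapsing argument.

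\begin{lemma}\label{collapse}
\begin{enumerate}
\item If $p\in R_\alpha$, $\alpha\le\beta\le\nu$, and $q\supseteq p$ has level at most $\beta$, then $q\in R_\beta$.
\item If $p\in R$ has level at most $\alpha\le\nu$, then $p\in R_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is proved by induction on $R_\alpha$, reapplying the same clause.

We prove point 2 by induction on $R$, for all $\alpha$ at once. In clause (i), and in clause (ii) with $\lev(c)<\alpha$, all the conditions involved have level at most $\alpha$. So we apply the inductive hypothesis and the same clause of $R_\alpha$.

There remains clause (ii) with $\lev(c)\ge\alpha$. Then $p\cup\{c\}$ has level at most $\lev(c)$, so by inductive hypothesis it belongs to $R_{\lev(c)}$. This means $p\in c^*$. The inductive hypothesis for $p\cup d$, taken at $d=p$, now gives $p\in R_\alpha$.
\end{proof}

Thus $R$ is closed under supersets. An atom $a$ is forced on the regular set $\{\{a\}\}^\perp$, so Lemma~\ref{sound} applies.

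\begin{lemma}\label{implication}
Let $c$ be an atom or $\top$, and let $\psi$ be a formula. Then $p\Vdash c\to\psi$ iff $p\cup d\Vdash\psi$ for all $d\in c^*$.
\end{lemma}
\begin{proof}
The case of $\top$ is trivial. By Lemma~\ref{collapse}, every $d\in c^*$ forces $c$, which gives the implication from left to right.

Conversely, let $q\supseteq p$ force $c$, and let $e$ force $\neg\psi$. Then $q\cup e\cup\{c\}\in R$. Also $q\cup e\cup d\in R$ for every $d\in c^*$, since this condition forces both $\psi$ and $\neg\psi$. As $\lev(c)<\nu$, clause (ii) gives $q\cup e\in R$. So $q$ forces $\neg\neg\psi$, hence $\psi$.
\end{proof}

\begin{lemma}[Closure]\label{closure}
If $p$ forces all the premises of a rule for $a$, then $p\Vdash a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{implication}, $p\cup\{a\}\cup d\cup\{b\}\in R$ for all premises $c\to b$ and all $d\in c^*$. Clause (i) gives $p\cup\{a\}\in R$.
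\end{proof}

Given a code $v$ and a formula $\psi(n)$, let $b^\psi$ be $\psi(m)$ if $b$ is the atom $m\in v$, and let it be $b$ if $b$ is an atom with a different code.

\begin{lemma}[Induction]\label{induction}
Let $p_0$ be a condition. Suppose that, for every $p\supseteq p_0$, every $n$ and every rule for $n\in v$, if $p\Vdash c\to b^\psi$ for all its premises $c\to b$, then $p\Vdash\psi(n)$. Then $p_0\Vdash\forall n\,(n\in v\to\psi(n))$.
\end{lemma}
\begin{proof}
Let $\alpha=\lev(v)$. Say that $p$ \emph{covers} $q$ if $p\supseteq p_0$ and each atom of $q$ either belongs to $p$, or is of the form $m\in v$ with $p\Vdash\neg\psi(m)$. If $p$ covers $q$, then $p\cup d$ covers $q\cup d$. We claim that
\[
\text{if $q\in R_\alpha$ and $p$ covers $q$, then $p\in R$.}
\]
We argue by induction on $R_\alpha$. Suppose $q$ is obtained by clause (ii), or by clause (i) for an atom $a$ which belongs to $p$. Then the inductive hypothesis and the same clause of $R$ give $p\in R$.

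In the remaining case, $q$ is obtained by clause (i) from a rule for an atom $n\in v$, and $p\Vdash\neg\psi(n)$. Let $c\to b$ be a premise of this rule and let $d\in c^*$. We show $p\cup d\Vdash b^\psi$.
\begin{itemize}
\item If $b$ has a code other than $v$, note that $p\cup d\cup\{b\}$ covers $q\cup d\cup\{b\}$. By inductive hypothesis it is in $R$, so $p\cup d\Vdash b$.
\item If $b$ is $m\in v$, every extension of $p\cup d$ which forces $\neg\psi(m)$ covers $q\cup d\cup\{b\}$, and so is in $R$. Hence $p\cup d$ forces $\neg\neg\psi(m)$, and therefore $\psi(m)$.
\end{itemize}
By Lemma~\ref{implication}, $p\Vdash c\to b^\psi$ for all the premises. By assumption $p\Vdash\psi(n)$, and so $p\in R$. The claim is proved.

Now let $a$ be the atom $n\in v$ and let $d\in a^*$, so that $d\cup\{a\}\in R_\alpha$. Every extension of $p_0\cup d$ which forces $\neg\psi(n)$ covers $d\cup\{a\}$, and so is in $R$. Hence $p_0\cup d\Vdash\psi(n)$, and we conclude by Lemma~\ref{implication}.
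\end{proof}

We can now verify (F1)--(F3). In cases (C) and (R), Lemma~\ref{closure} shows that $\theta_v(n)\to n\in v$ is forced. The converse is forced by Lemma~\ref{induction} with $\psi=\theta_v$, since no premise involves $v$.

For $v=\I(u,u')$, the statement that $\psi$ is closed is classically equivalent to
\[
\forall n\,\forall r\,\big(\langle n,r\rangle\in u\wedge\forall m\,(\langle n,r,m\rangle\in u'\to\psi(m))\to\psi(n)\big).
\]
Lemma~\ref{closure} shows that this is forced when $\psi(n)$ is $n\in v$. For arbitrary $\psi$, a condition $p_0$ forcing it satisfies the assumption of Lemma~\ref{induction}. So both axioms of $\I$ are forced, and (F1) holds. Property (F2) is Lemma~\ref{closure} for $w$.

For (F3), let $\emptyset\Vdash n\in w$. By Lemma~\ref{collapse}, $\{n\in w\}\in R_0$. Conditions of level $0$ involve only $w$. For $R_0$, clause (ii) is void and clause (i) is the defining property of saturated sets. By induction on $R_0$, we have $p_w\in B$ for all $p\in R_0$. Hence $\{n\}\in B$, and the proof of Theorem~\ref{reduction} is complete.\qed

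\subsection{Conservativity}

We write $\varphi^{\mathcal N}$ for the G\"odel--Gentzen translation of an arithmetical formula $\varphi$.

\begin{theorem}\label{conservation}
Let $(\mathcal C,\mathcal S)$ be one of the pairs $(\TT^c,\TT)$ and $(\TT^c_\cind,\TT_\ind)$.
\begin{enumerate}
\item $\mathcal C$ and $\mathcal S$ prove the same $\Pi^0_2$ sentences.
\item For every ordering $\prec$, if $\mathcal C$ proves $\forall X\,\TI(\prec,X)$, then so does $\mathcal S$.
\item $\mathcal C$ proves an arithmetical sentence $\varphi$ iff $\mathcal S$ proves $\varphi^{\mathcal N}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{second} we may work in the corresponding versions of \SR. In each case we apply Theorem~\ref{reduction} to a suitable rule set.

\emph{Point 1.} Suppose $\forall x\,\exists r\,P(x,r)$ is classically provable, with $P$ primitive recursive. Let $r$ be a rule for $a$, without premises, iff $P(a,r)$. Then \eqref{hyp} is classically provable for $t(x)=x$. The set $B=\{s:\exists a\in s\,\exists r\,P(a,r)\}$ is saturated, and $\{x\}\in B$ means $\exists r\,P(x,r)$.

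\emph{Point 2.} Give each $a$ one rule with premises $b\prec a$. Then \eqref{hyp} with $t(x)=x$ is $\forall X\,\TI(\prec,X)$. Given a closed set $X$, put
\[
B=\{s:\exists a\in s\,\forall b\preceq a\;\,b\in X\}.
\]
To check saturation, let $a\in s$ and $s\cup\{b\}\in B$ for all $b\prec a$. Let $a_0$ be the $\prec$-least element of $s$. Any $b\prec a_0$ is the least element of $s\cup\{b\}\in B$, and so belongs to $X$. As $X$ is closed, $a_0\in X$, whence $s\in B$. Finally, $\{x\}\in B$ implies $x\in X$.

\emph{Point 3.} One direction is trivial. For the other, we may take $\varphi$ prenex with $k$ quantifiers, since logically equivalent sentences have intuitionistically equivalent translations. For a sequence $a$ of length at most $k$, let $\varphi_a$ be the result of instantiating the initial quantifiers by $a$. For other numbers $a$ let $\varphi_a$ be $\bot$, and give them no rule.

A sequence $a$ of length $k$ has a rule without premises iff the quantifier-free sentence $\varphi_a$ is true. If $\varphi_a$ begins with $\forall$, then $a$ has one rule, whose premises are all its one-step extensions. If $\varphi_a$ begins with $\exists$, each one-step extension is the sole premise of a rule for $a$. Classically, $\varphi$ implies that every closed set contains the empty sequence.

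Put $B=\{s:\neg\forall a\in s\;\neg\varphi_a^{\mathcal N}\}$, where $\varphi_a^{\mathcal N}$ is expressed by cases on the length of $a$. Let $a\in s$ have a rule with $s\cup\{b\}\in B$ for all its premises $b$, and assume $\forall a'\in s\,\neg\varphi_{a'}^{\mathcal N}$. Then $\neg\neg\varphi_b^{\mathcal N}$, and hence $\varphi_b^{\mathcal N}$, holds for all these $b$. This gives $\varphi_a^{\mathcal N}$, a contradiction. So $B$ is saturated, and Theorem~\ref{reduction} yields $\neg\neg\varphi^{\mathcal N}$, hence $\varphi^{\mathcal N}$.
\end{proof}

\begin{corollary}[Equiconsistency]\label{equi}
The theories $\mtt_\ind$, $\emtt_\ind$, $\mtt_\cind$, $\emtt_\cind$ and their four classical versions prove the same $\Pi^0_2$ sentences. In particular, they are equiconsistent.
\end{corollary}
\begin{proof}
At each level, the theories lie between $\TT_\ind$ and $\TT^c_\cind$, so Theorem~\ref{conservation} applies. The two levels agree by Corollary~\ref{second}. All our transformations of derivations are primitive recursive, so the equiconsistency is finitary.
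\end{proof}

\begin{corollary}\label{ordinals}
For both levels \TT\ of \mf,
\[
|\TT|=|\TT^c|=\varphi(\omega,0),\qquad |\TT_\ind|=|\TT_\cind|=|\TT^c_\ind|=|\TT^c_\cind|=\psi_0(\Omega_{\omega^\omega}).
\]
\end{corollary}
\begin{proof}
The classical values follow from Theorem~\ref{classical} and \eqref{known}, since $\forall X\,\TI(\prec,X)$ is a $\Pi^1_1$ sentence. The constructive ones follow by point 2 of Theorem~\ref{conservation}.
\end{proof}

\begin{remark}
In point 1 of Theorem~\ref{conservation}, $\Pi^0_2$ cannot be replaced with $\Pi^0_3$. With $T$ denoting Kleene's predicate, the sentence $\forall x\,\exists y\,\forall z\,(T(x,x,z)\to T(x,x,y))$ is classically provable. It is refuted by the Axiom of Choice together with Church's thesis, with which $\mtt_\cind$ is consistent \cite{mmr22}. By Corollary~\ref{second}, it is unprovable at both constructive levels.
\end{remark}

\section{Consequences for classical predicativism}

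The ordinals of $\mathbf{ACA}$ and $\widehat{\mathbf{ID}}_1$ are $\varepsilon_{\varepsilon_0}$ and $\varphi(\varepsilon_0,0)$. By Corollary~\ref{ordinals}, \mf\ lies strictly between them, so neither of the earlier bounds is attained. For the extensions, the question of predicativity raised in \cite{CM} has a negative answer, although the distinction between sets and collections survives.

\begin{corollary}
The theory $\emtt^c_\ind$ proves $\Pi^1_1$-comprehension, and its ordinal exceeds the Feferman--Sch\"utte bound $\Gamma_0$. Nevertheless, even in $\emtt^c_\cind$, neither $\Pw(1)$ nor the collection of Dedekind reals is isomorphic to a set.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{classical} and Corollary~\ref{ordinals}. For the second, we follow \cite[Section~5]{MS} with the new bound. If $\Pw(1)$ were isomorphic to a set, so would be $\Pw(\N)$. Every formula of $\mathcal L_2$ would then be equivalent to a small proposition, and full second-order comprehension would be provable. This contradicts Corollary~\ref{ordinals}. Classically, $\Pw(1)$ is isomorphic to the subcollection $\{0,1\}$ of the reals, which is cut out by a small proposition. Hence the reals are not isomorphic to a set either.
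\end{proof}

\begin{remark}
The impredicative version of \mf\ requires no new argument. There the (co)inductive predicates are definable by quantification over subsets \cite{Sab}, so the equiconsistency results of \cite[Section~6]{MS} already apply to them.
\end{remark}

\section{Conclusions}

We have determined the second-order theorems of the classical versions of \mf, $\mf_\ind$ and $\mf_\cind$, and shown that each of these theories has the same $\Pi^0_2$ theorems and the same ordinal as its classical version. The bound $\omega^\omega$ in both rows of our table has one cause. Each nested list recursion towards a power collection multiplies the available length of iteration by $\omega$, and a derivation contains only finitely many such recursions.

Our results concern (co)inductive \emph{predicates}, which are the ones added to \mf\ in \cite{mmr21,mmr22,MS23,Sab}. They do not cover well-founded trees added as \emph{sets} with elimination towards collections. Such sets would allow recursion on subsets along trees, to which the stratification of Section~\ref{codes} does not apply, and we leave their strength open.

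\end{document}
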